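\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{definition}[thm]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1}}

\title{Nibbling with Decoys:\\ Molloy's Theorem in Constant Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Molloy, $(1+o(1))\Delta/\ln\Delta$ colors suffice for the nodes of any triangle-free graph of maximum degree $\Delta$. His algorithm takes $\tilde O(n\Delta^2)$ time. When edges are inserted and deleted, the best known result, due to Assadi and Yazdanyar, uses $O(\Delta/\ln\Delta)$ colors and $\Delta^{o(1)}\log n$ amortized time per update. \textbf{Can Molloy's bound itself be maintained, and in constant time?}

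We show that it can. For every constant $\eps>0$ and $\Delta\ge(\log n)^{\Theta(1/\eps)}$, we maintain a $(1+\eps)\Delta/\ln\Delta$-coloring in $O(1)$ expected worst-case update time against an oblivious adversary. This also gives a linear time static algorithm for Molloy's bound. More generally, we use $(1+\eps)\Delta/\ln f$ colors when every edge lies in at most $\Delta/f$ triangles.

The algorithm follows the subsample-and-nibble scheme that Bhattacharya, Costa, Panski and Solomon [SODA'24] developed for edge coloring. Their analysis needs neighborhoods that are trees. We replace it with a martingale argument that only needs the absence of triangles, and that survives when nodes act on outdated information.
\end{abstract}

\section{Introduction}

A \emph{proper coloring} of an $n$-node, $m$-edge graph $G$ gives different colors to adjacent nodes. If the degrees are at most $\Delta$, then $\Delta+1$ colors are enough, and cliques need that many. Without triangles one can do much better. Johansson~\cite{Joh96a} proved that $O(\Delta/\ln\Delta)$ colors suffice. Pettie and Su~\cite{PS15} obtained the leading constant $4+o(1)$, and Molloy~\cite{Mol19} lowered it to $1+o(1)$.

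We study this problem in the dynamic setting. The graph starts empty and receives \emph{updates}, each of which inserts or deletes an edge. It stays triangle-free, and its degrees never exceed a known bound $\Delta$. The algorithm must keep an explicit proper coloring. For $\Delta+1$ colors, constant update time against an oblivious adversary is known~\cite{BGK22,HP22}, improving on~\cite{BCHN18}. Constant update time is also known for $(1+\eps)\Delta$-\emph{edge} coloring~\cite{BCPS24,GP26}.

For triangle-free graphs, Assadi and Yazdanyar~\cite{AY26} maintain an $O(\Delta/\ln\Delta)$-coloring in $\Delta^{o(1)}\log n$ amortized time, even against an adaptive adversary. Independently, Haeupler, Mitrovi\'c, Ramachandran, Sheu and Tarjan~\cite{HMR26} treat the problem as an application of their dynamic Lov\'asz Local Lemma. The best one could reasonably ask for is Molloy's number of colors at the speed of $(\Delta+1)$-coloring.

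\begin{framed}
\noindent Fix a small constant $\eps>0$. Is there a dynamic algorithm that colors a triangle-free graph with $(1+\eps)\Delta/\ln\Delta$ colors and spends $O(1)$ time per update?
\end{framed}

We give such an algorithm for all $\Delta$ above a polylogarithmic threshold. We first explain why the leading constant is the difficult part.

\subsection{Perspective: The Leading Constant}

The constant $1$ is a natural target. Some triangle-free graphs need $(1/2-o(1))\Delta/\ln\Delta$ colors~\cite{Bol81}. At the constant $1$, the colorings of a sparse random graph shatter into distant clusters~\cite{AC08}, and we know of no polynomial time algorithm that goes below it. Moreover, constant update time implies a linear time static algorithm, whereas Molloy's algorithm takes $\tilde O(n\Delta^2)$ time (see the discussion in~\cite{AY26}).

\paragraph{An easy reduction.} Split the nodes at random into groups of internal degree about $D$, and give each group its own palette. An oblivious update falls inside a group with probability about $D/\Delta$. Hence any algorithm with $\mathrm{poly}(D)$ update time becomes a constant time algorithm when $D$ is a small power of $\Delta$. However, this uses about $\Delta/\ln D$ colors at best. To reach Molloy's bound we must take $D\approx\Delta^{1-\eps}$, and then we can only afford $\Delta^{\eps}$ time per update inside a group.

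\paragraph{Existing barriers.} The two standard methods seem too slow for this.

\medskip\noindent (I) Molloy's local search repairs a node by resampling its whole neighborhood. One repair inspects up to $\Delta^2$ edges.

\medskip\noindent (II) One can fix the random bits of a nibble algorithm and maintain its exact output, as in~\cite{BCPS24}. The effect of an update then grows by a factor $1+\Theta(\eps)$ per round. Edge coloring needs $O_\eps(1)$ rounds. Here the usual nibble needs $\Omega(\eps^{-1}\ln\Delta)$ rounds, so the same calculation gives $\Delta^{\Omega(1)}$.

\subsection{Our Results}

Call a graph \emph{$(\Delta,f)$-sparse} if its degrees are at most $\Delta$ and each edge lies in at most $\Delta/f$ triangles. Triangle-free graphs of maximum degree $\Delta$ are $(\Delta,\Delta)$-sparse. In the two theorems below, $\eps>0$ is a small constant, $f_0(\eps)$ is a sufficiently large constant, and
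\[ f_0(\eps)\le f\le\Delta,\qquad \Delta\ge\Delta^\star:=(\ln n)^{\Theta(1/\eps)}. \]

\begin{thm}\label{thm:static}
A $(\Delta,f)$-sparse graph can be properly colored with at most $(1+\eps)\Delta/\ln f$ colors in $O(m+n)$ expected time.
\end{thm}

Theorem~\ref{thm:static} follows from our main result by inserting the edges one at a time.

\begin{thm}\label{thm:dynamic}
Let $G$ be an initially empty dynamic graph that is always $(\Delta,f)$-sparse. After $O(n)$ preprocessing time, we can maintain a proper coloring of $G$ with at most $(1+\eps)\Delta/\ln f$ colors in $O(1)$ expected worst-case update time, against an oblivious adversary. In particular, we use at most $(1+\eps)\Delta/\ln\Delta$ colors if $G$ is always triangle-free.
\end{thm}

Only the running time is random: the coloring is always proper and always within the stated bound. The time bound holds for each individual update, however long the sequence is. For general $f$, the existence of an $O(\Delta/\ln f)$-coloring is due to Alon, Krivelevich and Sudakov~\cite{AKS99}, and the constant $1+o(1)$ is due to Pirot and Hurley~\cite{PH21}. Both papers assume only that each neighborhood spans few edges.

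\subsection{Our Technique}

Our starting point is the scheme of Bhattacharya, Costa, Panski and Solomon~\cite{BCPS24}, which builds on the subsampling of~\cite{KLS22}. They split the graph at random into pieces with disjoint palettes, and run a constant number of nibble rounds in which every element holds $O_\eps(1)$ candidate colors. They analyze the nibble only at nodes that see no short cycle, where neighboring palettes are independent. The remaining nodes are rare and are never detected. A round-by-round recurrence bounds the effect of an update, and a greedy algorithm colors whatever fails.

We keep this outline, but we cannot subsample until neighborhoods are trees, because that would waste colors. We therefore design a nibble that needs only the absence of triangles. Two further ideas let it reach the constant $1$ in $O_\eps(1)$ rounds. First, the nodes act sequentially within a round, in an \emph{arbitrary} order, so that a node can redo a round by moving to the end of the order. Second, a convex potential controls the loss, even when nodes have read data that has since been replaced.

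Several ingredients come from elsewhere. Removing triangles by a random partition of the nodes is from~\cite{AKS99}. Martingale weights on colors are due to Johansson~\cite{Joh96a}, as is the coin that either uses a sampled color or raises its weight at the neighbors~\cite{Joh96b,BGG18}. Sequential versions of such weights appear in~\cite{BSVW24,Mar25}, and Martinsson~\cite{Mar25} analyzes them by a change of measure like ours. Our use of convexity descends from Shearer~\cite{She83} and Martinsson and Steiner~\cite{MS25}.

\subsection{Remark on the Assumptions}

We use the bound $\Delta\ge\Delta^\star$ to split into polylogarithmically many groups, with high probability guarantees, while changing $\ln\Delta$ by only an $\eps$ fraction. The oblivious adversary is essential to our proof. The algorithm of~\cite{AY26} works against an adaptive adversary, and we do not improve on it in that model or for $\Delta<\Delta^\star$. We have not tried to optimize $f_0(\eps)$, which is very large.

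\section{Overview of our Static Algorithm}

This section and the next are informal. Complete proofs appear in Appendices~\ref{app:ticket} and~\ref{app:final}.

\subsection{The \textsc{Ticket} Algorithm}

Suppose the graph is triangle-free with degrees at most $D$. There are $T=O_\eps(1)$ rounds, and each node acts once per round. When $v$ acts, it issues a \emph{ticket} for each color $c$ with probability $p\cdot w_c(v)$. A ticket is \emph{real} with probability $\eps$ and a \emph{decoy} otherwise. Only a real ticket entitles $v$ to its color.

The weight $w_c(v)$ starts at $1$. A real $c$-ticket at a neighbor sets it to $0$, and a decoy $c$-ticket at a neighbor multiplies it by $1/(1-\eps)$. Thus weights are martingales. A node gives up on $c$ once its neighbors have issued about $(\ln D)/\eps$ tickets for $c$, which keeps all probabilities below $1$. Each node issues $O_\eps(1)$ tickets in expectation, so a node computes all its weights in one pass over its neighbors.

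\subsection{Analysis on Triangle-Free Graphs}

Adjacent nodes $u,v$ have no common neighbor, so no ticket affects both of their weights. Hence $w_c(u)w_c(v)$ is a martingale too. This takes the place of the independence of palettes in~\cite{BCPS24}.

Reweight the probability space by $w_c(v)$. The chance that $v$ gets $c$ is then proportional to the expected number of rounds before $v$ gives up, and the total weight $W$ of its neighbors is still a martingale. Tickets arrive at rate $pW$, so the number of rounds left is roughly the remaining budget divided by $pW$. The value $W$ need not be concentrated. This does no harm, since $1/W$ is convex.

\subsection{The Final Algorithm: \textsc{Ticket} on Subsampled Graphs}

A random partition of a $(\Delta,f)$-sparse graph into parts of degree $D\approx f^{1-\eps}$ leaves few edges in triangles. Running \textsc{Ticket} on the parts colors an $\eps$ fraction of the nodes with about $\eps\Delta/\ln f$ colors. After $O_\eps(\ln\ln f)$ such stages, the uncolored nodes have degree at most $\eps\Delta/\ln f$, and we color them greedily.

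\section{Overview of our Dynamic Algorithm}

\subsection{Bounding the Recourse}

A node tolerates changes at an $O(1/\ln^2D)$ fraction of its neighbors. So on each change it redraws its tickets only with probability $(\ln^2D)/\Delta$. When it redraws round $k$, it acts last in that round, and the round-$k$ tickets of its neighbors need no repair. Only later rounds are disturbed. The cascade therefore has depth $T$ and polylogarithmic branching.

Old information creates triangles across time. For example, $u$ may read a ticket of $z$ and lose the edge $uz$, after which $v$ is joined to both $u$ and $z$. To preserve the product martingale, a ticket dies when an edge that contributed to its weight is deleted. These deaths do not propagate.

\subsection{Bounding the Update Time}

Each stage multiplies the expected number of updates by $(\ln f)^{O_\eps(1)}$. The total overhead is $\exp(O_\eps((\ln\ln f)^2))=\Delta^{o(1)}$. One more random partition, into $\Delta^\eps$ groups, cancels it.

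\appendix

\section{The \textsc{Ticket} Algorithm (Full Version)}\label{app:ticket}

From now on, $\eps\le1/100$ is fixed and $1/\eps$ is an integer. We prove Theorem~\ref{thm:dynamic} with $1+O(\eps)$ in place of $1+\eps$, which suffices after rescaling. Constants in $O(\cdot)$ are absolute, while those in $O_\eps(\cdot)$ may depend on $\eps$. We write $o(1)$ for a quantity that tends to $0$ as $f\to\infty$ with $\eps$ fixed. Hash table operations, and sampling uniform, Bernoulli or geometric variables, take $O(1)$ expected time. This appendix proves the following.

\begin{thm}\label{thm:ticket}
Let $f\le\Delta$, where $f$ is sufficiently large in terms of $\eps$. Fix a sequence of updates to an initially empty graph $H$ that is always $(\Delta,f)$-sparse. Then \textsc{Ticket} maintains a proper partial coloring of $H$ with $(1+O(\eps))\eps\Delta/\ln f$ colors. For some $\Lambda=(\ln f)^{O_\eps(1)}$, every update satisfies the following.
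\begin{enumerate}
\item After the update, each node is colored with probability at least $\eps$.
\item The update takes expected time at most $\Lambda$, and the expected number of nodes that gain, lose or change a color is at most $\Lambda/\Delta$.
\end{enumerate}
\end{thm}

\subsection{Algorithm Description}

\paragraph{Parameters.} Set
\begin{gather*}
\eta=\lceil\Delta/f^{1-\eps}\rceil,\qquad D=\Delta/\eta,\qquad L=\ln D,\qquad M=\eps^{-4},\qquad T=\eps^{-6},\qquad \rho=\frac1{1-\eps},\\
K=\frac{(1-2\eps)L}{\eps},\qquad p=\frac{K}{MD},\qquad q=\left\lceil\frac{(1+12\eps)\eps D}{L}\right\rceil,\qquad \pi=\frac{L^2}{\Delta}.
\end{gather*}
Then $f^{1-\eps}/2\le D\le f^{1-\eps}$ and $\pi\le 1$. Since $\ln\rho\le\eps/(1-\eps)$, we have $\rho^K\le D^{1-\eps}$, and so
\begin{equation}\label{eq:cap}
p\rho^K=o(1).
\end{equation}

\paragraph{The partition.} Each node joins one of $\eta$ \emph{parts}, independently and uniformly. Each part has its own palette of $q$ colors. The total number of colors is $\eta q\le(1+O(\eps))\eps\Delta/\ln f$.

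\paragraph{Versions and tickets.} For each \emph{round} $k\in[T]$, every node has a \emph{current version}, which is replaced from time to time. A version holds at most one ticket of each color. Its tickets are drawn when it is created and never change. Their \emph{owner} and \emph{round} are those of the version. Each ticket $\tau$ has a \emph{type}, real or decoy. We put $\xi_\tau=0$ if $\tau$ is real and $\xi_\tau=\rho$ if it is a decoy.

A version $x$ also stores two sets $P(x)\subseteq C(x)$ of tickets owned by other nodes. Each is stored with the edge through which it was read. We regard every insertion as creating a new edge, so a deleted edge never returns. Let $C_c(x)$ be the set of tickets of color $c$ in $C(x)$, and let
\[ w_c(x)=\prod_{\tau\in C_c(x)}\xi_\tau. \]
The color $c$ is \emph{live} for $x$ as long as none of the edges stored with $C_c(x)$ has been deleted. A ticket held by $x$ is live if its color is live for $x$. Liveness can be lost but never regained.

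\begin{framed}
\noindent\textsc{Create}$(v,k)$ makes a new current round-$k$ version $x$ of $v$. Let $\Gamma$ be the set of neighbors of $v$ in its own part.
\begin{enumerate}
\item If $k=1$, let $P(x)=\varnothing$. Otherwise let $x'$ be the current round-$(k-1)$ version of $v$. Let $P(x)$ consist of $P(x')$ and the live tickets of the current round-$(k-1)$ versions of the nodes in $\Gamma$.
\item Let $C(x)$ consist of $P(x)$ and the live tickets of the current round-$k$ versions of the nodes in $\Gamma$.
\item For each color $c$ in the palette of $v$, independently: if $c$ is live for $x$ and $|C_c(x)|\le K$, then issue a $c$-ticket with probability $p\,w_c(x)$. Make each issued ticket real with probability $\eps$, and a decoy otherwise.
\end{enumerate}
\end{framed}

By \eqref{eq:cap}, the issuing probability is $o(1)$. We say that $x$ \emph{reads} the versions of $\Gamma$ inspected in Steps 1 and 2. The set $C_c(x)$ has at most one ticket per owner and round. Tickets added in Step 2 are not inherited by the next round, which reads round $k$ afresh.

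\paragraph{Valid tickets.} A round-$k$ ticket of $v$ is \emph{beaten} if a current version of a neighbor, of round at most $k$, holds a live real ticket of the same color. A ticket of a current version is \emph{valid} if it is real, live and not beaten. Adjacent nodes cannot have valid tickets of the same color. A colored node will always use the color of a valid ticket, so the partial coloring is proper on every input.

\paragraph{Handling updates.} At the start, we create all versions in order of rounds, and each node chooses a valid ticket if it has one. For an isolated node this takes $O_\eps(1)$ expected time, by skipping over colors with geometric variables. We postpone it until the node gets its first edge.

\begin{framed}
\noindent\textsc{Update}$(uv)$:
\begin{enumerate}
\item Insert or delete $uv$. This is a \emph{level-$1$ disturbance} of each endpoint, caused by the other endpoint. Let $R_0=\varnothing$.
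\item For $k=1,\dots,T$:
\begin{enumerate}
\item Let $R_k=R_{k-1}$. For each level-$k$ disturbance in this update, add the disturbed node to $R_k$ independently with probability $\pi$.
\item For each $z\in R_k$, in a fixed order, call \textsc{Create}$(z,k)$. If $k<T$, this is a \emph{level-$(k+1)$ disturbance}, caused by $z$, of every neighbor of $z$ in $H$, whatever its part.
\end{enumerate}
\item Each node in $R_T$ chooses a valid ticket, or becomes uncolored if it has none. Any other node whose chosen ticket is no longer valid becomes uncolored.
\end{enumerate}
\end{framed}

Time advances with each edge change and each call to \textsc{Create}. The \emph{schedule} is the collection of all sets $R_k$ over all updates. It determines all versions, their creation times and all disturbances. It is independent of the partition and of the random bits used in \textsc{Create}. A level-$k$ disturbance of $v$ is \emph{pending} if it occurred after the current round-$k$ version of $v$ was created.

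\begin{lem}\label{lem:schedule}
After any update, the expected number of pending disturbances of a given node is at most $T/\pi$. In any update, $\E|R_T|\le L^{O_\eps(1)}/\Delta$, and the expected number of disturbances is $L^{O_\eps(1)}$.
\end{lem}

\begin{proof}
Fix the coins of Step 2(a) for all levels below $k$. This fixes the list of level-$k$ disturbances of $v$ so far. The pending ones form a suffix of this list in which every coin failed. The longest such suffix has expected length at most $1/\pi$. Summing over $k$ gives the first claim.

Next, $\E|R_1|=2\pi$ and $\E|R_{k+1}|\le(1+\pi\Delta)\E|R_k|$. Hence $\E|R_T|\le2\pi(1+L^2)^{T-1}$. An update has at most $2+T\Delta|R_T|$ disturbances.
\end{proof}

\subsection{A Change of Measure}\label{sec:tilt}

In this subsection, fix the schedule up to some update, the partition, and a color $c$. We consider only tickets of color $c$, and drop the subscript $c$.

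Order all versions by round, and within a round by creation time. Expose them in this order. Each version has an \emph{issue step}, followed by a \emph{type step} if it issues a ticket. A ticket of $y$ lies in $C(x)$ exactly when $y$ is one of the versions read in forming $C(x)$, and $c$ is live for $y$ at the time of that reading. The first condition is fixed, and implies that $y$ precedes $x$. The second is a function of $C(y)$. By induction, $C(x)$ and $w(x)$ are known before the issue step of $x$, so this exposure generates the correct distribution.

Call a random set $S$ of tickets \emph{predictable} if the membership of each ticket is known before its type step. We have just seen that $C(x)$ is predictable, and the same holds for $P(x)$. For a predictable $S$, let $Q_S$ be the law of the modified process in which every ticket of $S$ is made a decoy and all other steps are unchanged. Multiplying the likelihood ratios of the individual steps shows that
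\begin{equation}\label{eq:tilt}
Q_S[A]=\E\Big[\mathbf 1_A\prod_{\tau\in S}\xi_\tau\Big]\qquad\text{for every event }A.
\end{equation}

\begin{lem}\label{lem:tilt}
For every predictable $S$, version $y$ and integer $r\ge0$,
\[ Q_S\big[\,y\text{ holds a ticket and }|C(y)\cap S|\le r\,\big]\le p\rho^r. \]
In particular, taking $S=\varnothing$, the version $y$ holds a ticket with probability at most $p$.
\end{lem}

\begin{proof}
The event $|C(y)\cap S|\le r$ is known before the issue step of $y$. On this event, $y$ issues a ticket with probability at most $p\rho^r\prod_{\tau\in C(y)\setminus S}\xi_\tau$. The set $C(y)\setminus S$ is predictable, and under $Q_S$ each of its factors has conditional mean $(1-\eps)\rho=1$. So the product has mean $1$.
\end{proof}

\begin{cor}\label{cor:pair}
For distinct versions $x,y$, we have $\Pr[\,\text{both hold tickets and }|C(x)\cap C(y)|\le r\,]\le p^2\rho^r$.
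\end{cor}

\begin{proof}
Say $y$ precedes $x$. Let $A$ be the event that $y$ holds a ticket and $|C(x)\cap C(y)|\le r$. It is known before the issue step of $x$. So the probability is at most $p\,\E[\mathbf 1_Aw(x)]=p\,Q_{C(x)}[A]$, and Lemma~\ref{lem:tilt} applies.
\end{proof}

\subsection{Analysis at Good Nodes}\label{sec:good}

Fix a node $v$ and a time $t$ at the end of an update. Let $x_1,\dots,x_T$ be the current versions of $v$ at time $t$, and let $s_1<\dots<s_T$ be their creation times. Since $R_k\subseteq R_{k+1}$ in every update, $P(x_{k+1})$ was built from $P(x_k)$. The same holds for the current versions of every other node.

\begin{definition}
A node $u$ in the part of $v$ is \emph{stable} if:
\begin{enumerate}
\item the edge $uv$ is present throughout $[s_1,t]$;
\item for each $k<T$, the round-$k$ version of $u$ is not replaced during $[s_{k+1},t]$; and
\item $u$ and $v$ have no common neighbor in their part at any of the times $s_1,\dots,s_T$.
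\end{enumerate}
Let $U$ be the number of non-stable nodes in the part of $v$ that are adjacent to $v$ at one or more of the times $s_1,\dots,s_T$. We call $v$ \emph{good} if $U\le D/L^{3/2}$ and there are at most $(1+\eps)D$ stable nodes.
\end{definition}

These notions depend only on the schedule and the partition. The algorithm never computes them.

\begin{lem}\label{lem:good}
The node $v$ is good with probability $1-o(1)$.
\end{lem}

\begin{proof}
The number of neighbors of $v$ in its part at time $t$ is binomial with mean at most $D$. By a Chernoff bound, it exceeds $(1+\eps)D$ with probability $o(1)$.

A node counted by $U$ that violates condition 1 or 2 has caused a pending disturbance of $v$. The partition is independent of the schedule, so by Lemma~\ref{lem:schedule} the expected number of such nodes is at most $T/(\pi\eta)=TD/L^2$. The expected number of the other nodes counted by $U$, which violate condition 3, is at most $T\cdot\Delta\cdot(\Delta/f)/\eta^2\le TDf^{-\eps}$. Hence $\E U\le2TD/L^2$, and Markov's inequality completes the proof.
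\end{proof}

The main lemma of this subsection is the following.

\begin{lem}\label{lem:onecolor}
Fix a schedule and a partition for which $v$ is good, and a color $c$ in the palette of $v$. With probability at least $(1-9\eps)L/D$, one of $x_1,\dots,x_T$ holds a real $c$-ticket.
\end{lem}

We work in the setting of Section~\ref{sec:tilt}. Let $S_k$ be the set of tickets in $C(x_k)$ whose owners are stable, and write $Q_k=Q_{S_k}$. The absence of triangles enters through one observation.

\begin{obs}\label{obs:triangle}
Suppose that $x_j$ reads $y$, and that $c$ is live for $y$ at time $s_j$. Then no ticket in $C(y)$ has a stable owner.
\end{obs}

\begin{proof}
Let $u'$ own $y$, and let $u$ own a ticket in $C(y)$. By liveness, $u$ and $u'$ are adjacent at time $s_j$. So $u'$ is a common neighbor of $u$ and $v$ in their part at that time, and $u$ is not stable.
\end{proof}

For $0\le k<T$, let $Y_k$ be the number of tickets in $P(x_{k+1})$ with stable owners, divided by $pD$. Then $0=Y_0\le Y_1\le\dots\le Y_{T-1}$, and $Y_k$ is determined by the rounds up to $k$. Put $M'=(1-\eps)M$.

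\begin{lem}\label{lem:potential}
We have $\sum_{k=0}^{T-1}Q_T[Y_k<M']\ge(1-4\eps)M$.
\end{lem}

\begin{proof}
All expectations in this proof are under $Q_T$. For a set $S$ of tickets, let $\hat w(S)$ be the product of $\xi_\tau$ over the tickets $\tau\in S$ whose owners are \emph{not} stable. For stable $u$, let $y_{u,1},\dots,y_{u,T}$ be its current versions at time $t$. For $k<T$, stability implies that $y_{u,k}$ is the round-$k$ version of $u$ read by $x_{k+1}$. Define
\[ W_k=\frac1D\sum_{u\text{ stable}}\hat w\big(P(y_{u,k+1})\big)\quad(0\le k<T),\qquad \phi(a,b)=\frac{\max\{M'-a,0\}}{b+\eps}. \]
We claim that for $1\le k<T$,
\begin{equation}\label{eq:round}
\E\,\phi(Y_k,W_k)\ge\E\,\phi(Y_{k-1}+W_{k-1},\,W_{k-1}).
\end{equation}
To prove this, expose round $k$ step by step. Let $\hat w^\circ$ denote the product $\hat w$ restricted to the tickets whose types have been exposed so far. We track
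\[ W=\frac1D\sum_{u\text{ stable}}\hat w^\circ\big(P(y_{u,k+1})\big),\qquad Y=Y_{k-1}+\sum_{u\text{ stable}}Z_u. \]
Here $Z_u=\hat w^\circ(C(y_{u,k}))/D$ before the issue step of $y_{u,k}$. After that step, $Z_u=1/(pD)$ if $y_{u,k}$ holds a ticket that lies in $P(x_{k+1})$, and $Z_u=0$ otherwise.

In both $P(y_{u,k+1})$ and $C(y_{u,k})$, the tickets of rounds below $k$ are exactly those of $P(y_{u,k})$. So $(Y,W)$ starts the round at $(Y_{k-1}+W_{k-1},W_{k-1})$, and it ends at $(Y_k,W_k)$. Only two kinds of steps change it.

\emph{The issue step of some $y_{u,k}$.} Only $Z_u$ changes. The ticket can lie in $P(x_{k+1})$ only if $c$ is live for $y_{u,k}$ at time $s_{k+1}$, and whether this holds is already known. If it does, Observation~\ref{obs:triangle} gives $w(y_{u,k})=\hat w(C(y_{u,k}))$. In either case, the new $Z_u$ has conditional mean at most $p\,\hat w(C(y_{u,k}))/(pD)$, which is its old value. Since $\phi$ is convex and non-increasing in its first argument, $\phi(Y,W)$ does not decrease in conditional expectation.

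\emph{The type step of a ticket $\tau$ whose owner is not stable.} Here $\tau\notin S_T$, so $\xi_\tau$ has conditional mean $1$. By predictability, the new pair is $(a+a'\xi_\tau,\ b+b'\xi_\tau)$, where $a,a',b,b'\ge0$ are already known. The old pair is obtained by putting $\xi_\tau=1$. The functions
\[ \xi\mapsto\max\{M'-a-a'\xi,0\}\qquad\text{and}\qquad\xi\mapsto\frac1{b+b'\xi+\eps} \]
are both nonnegative, convex and non-increasing on $[0,\infty)$. Hence their product is convex. By Jensen's inequality, $\phi(Y,W)$ again does not decrease in conditional expectation. This proves \eqref{eq:round}.

For $b\ge0$ we have $\phi(a+b,b)\ge\phi(a,b)-\mathbf 1[a<M']$. Let $\Sigma$ be the sum in the statement. Applying \eqref{eq:round} for all $k$, and using $W_0\le1+\eps$, we get
\[ \E\,\phi(Y_{T-1},W_{T-1})\ge\frac{M'}{1+2\eps}-\Sigma. \]
On the other hand, since $Y_k$ is non-decreasing in $k$,
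\[ \E\,\phi(Y_{T-1},W_{T-1})\le\frac M\eps\,Q_T[Y_{T-1}<M']\le\frac{M}{\eps T}\,\Sigma=\eps\Sigma. \]
Therefore $\Sigma\ge(1-\eps)M/((1+2\eps)(1+\eps))\ge(1-4\eps)M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:onecolor}]
For $k\in[T]$, let $A_k$ be the event that
\begin{itemize}
\item[(a)] $Y_{k-1}<M'$,
\item[(b)] $S_k$ contains at most $\eps K$ tickets of round $k$, and
\item[(c)] $C(x_k)=S_k$.
\end{itemize}
On $A_k$ we have $|C(x_k)|\le pDM'+\eps K=K$. Also, $c$ is live for $x_k$ at time $s_k$, because edges to stable nodes are not deleted during $[s_1,t]$. By (c) and \eqref{eq:tilt},
\[ \Pr[x_k\text{ holds a ticket}]\ge p\,\E[\mathbf 1_{A_k}w(x_k)]=p\,Q_k[A_k]. \]
The sets $S_k$ and $S_T$ agree on the rounds below $k$. So (a) has the same probability under $Q_k$ as under $Q_T$.

Now let $y$ be any version read in forming $C(x_k)$. If $y$ contributes a ticket to $C(x_k)$, then $C(y)\cap S_k=\varnothing$ by Observation~\ref{obs:triangle}. By Lemma~\ref{lem:tilt}, $y$ contributes a ticket with $Q_k$-probability at most $p$. There are at most $2D$ stable nodes, so by Markov's inequality (b) fails with $Q_k$-probability at most $2pD/(\eps K)=2\eps^3$. By a union bound, (c) fails with $Q_k$-probability at most $TUp=O_\eps(L^{-1/2})$. Since $2\eps^3T=2\eps M$, Lemma~\ref{lem:potential} gives
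\[ \sum_{k=1}^T\Pr[x_k\text{ holds a real ticket}]\ge\eps p\big((1-6\eps)M-o(1)\big). \]
By Lemma~\ref{lem:tilt} and \eqref{eq:cap}, two given versions both hold tickets with probability at most $p\cdot p\rho^K=o(p)$. By inclusion--exclusion, some $x_k$ holds a real ticket with probability at least
\[ (1-7\eps)\eps pM=(1-7\eps)(1-2\eps)L/D\ge(1-9\eps)L/D.\qedhere \]
\end{proof}

\begin{cor}\label{cor:real}
With probability at least $\eps+\eps^2/3-o(1)$, one of $x_1,\dots,x_T$ holds a real ticket of some color.
\end{cor}

\begin{proof}
Given the schedule and the partition, the tickets of different colors evolve independently. If $v$ is good, the conditional probability is therefore at least
\[ 1-\exp\big(-(1-9\eps)qL/D\big)\ge1-e^{-(1+\eps)\eps}\ge\eps+\eps^2/3. \]
Now apply Lemma~\ref{lem:good}.
\end{proof}

\subsection{Analyzing the Invalid Tickets}

We charge each invalid real ticket to a disturbance.

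\begin{definition}
Let $d$ be a disturbance of $v$ caused by $u$, and let $x$ be a version of $v$.
\begin{itemize}
\item Suppose $d$ is a deletion. It \emph{hits} $x$ if, for some color $c$, the version $x$ holds a $c$-ticket and $C_c(x)$ contains a ticket that was read through the deleted edge.
\item Otherwise, let $\sigma$ be the later of the time of $d$ and the creation time of $x$. Then $d$ \emph{hits} $x$ if $u$ and $v$ are adjacent at time $\sigma$, and there is a version $y$ of $u$, current just after $d$, such that $x$ and $y$ hold tickets of the same color that are both live at time $\sigma$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:charge}
Suppose that, after an update, a current version $x$ of $v$ holds a real ticket that is not valid. Then a pending disturbance of $v$ hits $x$. If the ticket was valid before the update, this disturbance occurs during the update.
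\end{lem}

\begin{proof}
Define $x_j$ and $s_j$ as in Section~\ref{sec:good}, and let $x=x_k$. The ticket was live when it was issued. If it is no longer live, then the deletion that killed it occurred after $s_k\ge s_1$. That deletion is pending and hits $x$. If the ticket was valid before the update, the deletion is the update itself.

Otherwise, the ticket is beaten by a live real ticket of a current round-$j$ version $y$ of a neighbor $u$, with $j\le k$. Let $d$ be the later of two events: the insertion of the present edge $uv$, and the creation of $y$. Ever since $d$, the edge has been present, $y$ has been current, and its ticket has been live.

Suppose $j<k$. If $d$ preceded $s_{j+1}$, then $x_{j+1}$ would have read the real ticket of $y$, and $x$ would have weight $0$ for this color. So $d$ comes after $s_{j+1}$. It is then a pending disturbance of level $1$ or $j+1$.

Suppose $j=k$. If $d$ preceded $s_k$, then $x$ would have read the real ticket of $y$. If $d$ came after $s_k$ and were the creation of $y$, then $y$ would have read the real ticket of $x$. Both are impossible, since both tickets were issued. So $d$ is an insertion after $s_k$, and it is pending.

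In both cases $d$ hits $x$. If $d$ preceded the update, then the ticket was not valid before the update.
\end{proof}

\begin{lem}\label{lem:hit}
Fix the schedule, a disturbance $d$ of $v$ and a version $x$ of $v$. Then $d$ hits $x$ with probability $O_\eps(L/\Delta)$.
\end{lem}

\begin{proof}
Let $u$ cause $d$. A hit requires $u$ and $v$ to be in the same part, which has probability $1/\eta$. Condition on their common part. A hit also requires that $x$ and some version $y$ of $u$ hold tickets of the same color $c$. There are $q$ choices for $c$ and at most $T$ choices for $y$. For each $y$ we give a time $\sigma$, determined by the schedule, with the following property. If there is a hit via $y$ and $c$, then at time $\sigma$ the nodes $u,v$ are adjacent, and every ticket in $C_c(x)\cap C_c(y)$ is owned by a common neighbor of theirs.

If $d$ is not a deletion, take $\sigma$ from the definition. The property holds because both versions exist by time $\sigma$ and both tickets are live then.

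If $d$ is a deletion, let $\sigma$ be the time at which $y$ was read in forming $C(x)$. Let $\tau\in C_c(x)\cap C_c(y)$. The ticket of $y$ was live at time $\sigma$, so the owner of $\tau$ was then adjacent to $u$. The round of $\tau$ is at most that of $y$, so $\tau$ was read for $C(x)$ no later than $\sigma$. The color $c$ was live for $x$ when $x$ was created, which was no earlier than $\sigma$. So the owner of $\tau$ was also adjacent to $v$ at time $\sigma$.

We may assume that $u,v$ are adjacent at time $\sigma$. Let $r$ be the number of their common neighbors in their part at that time. A hit via $y$ and $c$ implies $|C_c(x)\cap C_c(y)|\le Tr$. By Corollary~\ref{cor:pair}, it has probability at most $p^2\rho^{Tr}$ given the partition. The variable $r$ is binomial with mean at most $\Delta/(f\eta)\le f^{-\eps}$. Hence $\E\rho^{Tr}\le\exp(\rho^Tf^{-\eps})\le2$ for large $f$. The total probability is at most $2qTp^2/\eta=O_\eps(L/\Delta)$.
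\end{proof}

\subsection{Proof of Theorem~\ref{thm:ticket}}

We have already checked properness and the number of colors.

\paragraph{The probability of being colored.} Fix $v$ and $t$ as in Section~\ref{sec:good}. By Lemmas~\ref{lem:schedule} and~\ref{lem:hit}, the probability that a disturbance pending at time $t$ hits one of $x_1,\dots,x_T$ is at most
\[ (T/\pi)\cdot T\cdot O_\eps(L/\Delta)=O_\eps(1/L)=o(1). \]
Suppose that this does not happen, and that some $x_k$ holds a real ticket. After time $s_T$ the versions of $v$ do not change, so a pending disturbance stays pending until time $t$. By Lemma~\ref{lem:charge}, all real tickets of $v$ are valid at the end of every update between $s_T$ and $t$. So $v$ chooses one of them when its versions were last renewed (or initialized), and keeps it. By Corollary~\ref{cor:real}, $v$ is colored with probability at least $\eps+\eps^2/3-o(1)\ge\eps$.

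\paragraph{Recourse.} By Lemma~\ref{lem:charge}, a node changes its color status only if it lies in $R_T$, or if a disturbance of this update hits one of its $T$ versions. By Lemmas~\ref{lem:schedule} and~\ref{lem:hit}, the expected number of such nodes is $L^{O_\eps(1)}/\Delta$.

\paragraph{Update time.} Each edge has a record with a flag that is set on deletion. A $c$-ticket held by $x$ stores pointers to the at most $K$ edge records of $C_c(x)$. So its liveness can be tested in $O(K)$ time.

Condition on the schedule and the partition. By Lemma~\ref{lem:tilt}, each version holds at most $qp=O_\eps(1)$ tickets in expectation. A call to \textsc{Create} inspects or copies the tickets of at most $T\Delta$ versions, and scans $q\le\Delta$ colors. It therefore takes $O_\eps(\Delta L)$ expected time. The same bound covers finding a valid ticket for a node of $R_T$, using an array indexed by colors.

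The remaining nodes are handled through their disturbances. For each disturbance of $v$ caused by $u$, we test whether the chosen ticket of $v$ is still live and whether a ticket of $u$ beats it. This takes $O_\eps(L)$ expected time. The proof of Lemma~\ref{lem:charge} shows that these tests find every chosen ticket that has become invalid. An update makes at most $T|R_T|$ calls to \textsc{Create}, so Lemma~\ref{lem:schedule} bounds its expected time by $L^{O_\eps(1)}$. \qed

\section{Our Dynamic Algorithm (Full Version)}\label{app:final}

We now prove Theorem~\ref{thm:dynamic}, assuming $\Delta\ge(\ln n)^{5/\eps}$. As usual $\Delta\le n$, so $n$ is large in terms of $\eps$. Call a quantity \emph{negligible} if it is $\exp(-\Omega_\eps(\ln^2n))$. Multiplying by a polynomial in $n$ preserves this property.

\subsection{Properties of the Subsampled Graphs}

\begin{lem}\label{lem:split}
Let $H$ be $(d,g)$-sparse, with $g\ge1$ and $d\le n$. Place its nodes independently and uniformly into $h$ groups, where $d/(gh)\ge\ln^2n$. Put $d'=(1+\eps)d/h$. Except with negligible probability, every node has at most $d'$ neighbors in each group, and each group induces a $(d',g)$-sparse graph.
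\end{lem}

\begin{proof}
The number of neighbors of a node in a given group is binomial with mean at most $d/h$. The number of common neighbors of two adjacent nodes in a given group is binomial with mean at most $d/(gh)$. Apply Proposition~\ref{prop:chernoff} and a union bound.
\end{proof}

\subsection{Maintaining the Greedy Coloring}

The next lemma is a variant of a folklore algorithm. We prove it because we need a bound for each individual update.

\begin{lem}\label{lem:greedy}
For an integer $d\ge1$, we can maintain a proper $7d$-coloring of an initially empty graph with degrees at most $d$, in $O(1)$ expected worst-case update time against an oblivious adversary.
\end{lem}

\begin{proof}
A node \emph{picks} by taking a uniformly random color that none of its neighbors has. This takes $O(d)$ time, or $O(1)$ time if the node is isolated. Every node picks at the start. After an update of $uv$, the node $u$ picks if $uv$ is now a monochromatic edge. Then each endpoint tosses a coin and picks with probability $1/d$. It suffices to show, by induction on time, that each inserted edge is monochromatic with probability at most $1/d$.

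Suppose that $uv$ is monochromatic when inserted, and consider the last pick made by $u$ or $v$. It chose the color that the other node had at that moment, which any given pick does with conditional probability at most $1/(6d)$. Also, all later coins of the picking node failed.

An earlier update at $u$ causes at most $2/d$ picks by $u$ in expectation. If $j$ further updates at $u$ follow it, their coins all fail with probability $(1-1/d)^j$, independently of the past. Counting the initial picks and both endpoints, the probability is at most
\[ 2\Big(1+\frac2d\sum_{j\ge0}(1-1/d)^j\Big)\frac1{6d}=\frac1d.\qedhere \]
\end{proof}

\subsection{Algorithm Description}

Set
\[ h_0=\lceil\Delta^\eps\rceil,\quad h=\lceil\ln^2n\rceil,\quad g=f^{1-3\eps},\quad \Delta_1=\frac{(1+\eps)\Delta}{h_0},\quad \Delta_{i+1}=(1-\eps+\eps^2)\Delta_i, \]
and $\Delta_i'=(1+\eps)\Delta_i/h$. Let $B$ be the least integer with $\Delta_{B+1}\le\eps\Delta_1/\ln f$. Then $B=O_\eps(\ln\ln f)$. All partitions below are independent and uniform, and each is chosen once.

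\begin{framed}
\begin{enumerate}
\item Split the nodes into $h_0$ \emph{classes}. Let $G_1$ consist of the edges of $G$ that lie inside classes.
\item For \emph{stage} $i=1,\dots,B$, split the nodes into $h$ groups. On the subgraph of $G_i$ induced by each group, run an independent copy of \textsc{Ticket} with parameters $(\Delta_i',g)$ and a fresh palette. Let $G_{i+1}$ consist of the edges of $G_i$ whose two endpoints are both left uncolored by this stage.
\item In stage $B+1$, color $G_{B+1}$ by Lemma~\ref{lem:greedy}, with $d=\lceil\Delta_{B+1}\rceil$ and a fresh palette. \emph{Abort} if a degree in $G_{B+1}$ exceeds $d$.
\item The final color of a node is a pair: its class, and its color in the first stage that colors it.
\end{enumerate}
\end{framed}

Every $G_i$ has the full node set. After an update of $G$, the stages run in order, and we stop as soon as some $G_i$ is unchanged. Stage $i$ receives the net change of $G_i$, with deletions first. Thus it receives at most $n^2$ updates, and every intermediate graph is a subgraph of the old or the new $G_i$. Its input does not depend on its own random bits. We set up the data of a node in all stages when it first gets an edge of $G_1$, in $O_\eps(B)$ expected time. Until then, it uses an arbitrary color of its class. So preprocessing takes $O(n)$ time.

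If adjacent nodes have the same class and are first colored in the same stage $i$, then their edge lies in $G_i$, and their colors differ. So the coloring is proper unless the algorithm aborts. Since $\sum_i\Delta_i\le\Delta_1/(\eps-\eps^2)$, the number of colors is at most
\[ h_0\Big(\sum_{i=1}^Bh\cdot\frac{(1+O(\eps))\eps\Delta_i'}{\ln g}+7\lceil\Delta_{B+1}\rceil\Big)\le(1+O(\eps))\frac{\Delta}{\ln f}. \]

\subsection{Bounding the Degrees}

Call stage $i\le B$ \emph{typical} if the following holds throughout the first $n^4$ updates of $G$, including for all intermediate graphs: $G_i$ is $(\Delta_i,g)$-sparse, and its groups satisfy the conclusion of Lemma~\ref{lem:split}. This event is independent of the copies of \textsc{Ticket} in stage $i$.

\begin{lem}\label{lem:typical}
Except with negligible probability, all stages $i\le B$ are typical, and the algorithm does not abort during the first $n^4$ updates.
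\end{lem}

\begin{proof}
Let $f_1=f^{1-2\eps}$. The graph $G$ is $(\Delta,f_1)$-sparse, and $\Delta/(f_1h_0)\ge\Delta^\eps/2\ge(\ln^5n)/2$. By Lemma~\ref{lem:split} and a union bound over time, we may assume that $G_1$ is always $(\Delta_1,f_1)$-sparse. For $i\le B$ we have $\Delta_i/\Delta_1\ge\eps/\ln f\ge f^{-\eps}$, and therefore
\[ \Delta_i/g\ge\Delta_1/f_1\ge(\ln^5n)/2. \]
Hence the subgraph $G_i$ of $G_1$ is $(\Delta_i,g)$-sparse whenever its degrees are at most $\Delta_i$. Also $\Delta_i/(gh)\ge\ln^2n$, and in particular $g\le\Delta_i'$.

We proceed by induction on $i$. Fix all random bits used before stage $i$, and suppose that the degrees of $G_i$ are always at most $\Delta_i$. By Lemma~\ref{lem:split} and a union bound over at most $n^6$ graphs, stage $i$ is typical except with negligible probability. Fix a partition for which it is typical.

Consider a node $z$ after some update of $G$. Let $N_j$ be the number of its neighbors in $G_i$ that lie in group $j$ and are left uncolored by stage $i$. These $h$ variables are independent and lie in $[0,\Delta_i']$. By Theorem~\ref{thm:ticket}, their sum has mean at most $(1-\eps)\Delta_i$. By Proposition~\ref{prop:hoeffding}, the sum exceeds $\Delta_{i+1}$ with probability at most
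\[ \exp\Big(-\frac{2\eps^4\Delta_i^2}{h(\Delta_i')^2}\Big)\le\exp(-\eps^4h), \]
which is negligible. A union bound over nodes and updates shows that the degrees of $G_{i+1}$ are always at most $\Delta_{i+1}$. For $i=B$, this rules out an abort.
\end{proof}

\subsection{Update Time Analysis}

From any state, an update takes at most $n^{O(1)}$ expected time. Indeed, each stage receives at most $n^2$ updates, and each of these creates at most $Tn$ versions. Events of negligible probability therefore contribute a negligible amount to the expected time.

\begin{lem}\label{lem:time}
Each of the first $n^4$ updates takes $O(1)$ expected time.
\end{lem}

\begin{proof}
Fix an update of $G$, and let $X_i$ be the number of updates that it causes in $G_i$. Then $\E X_1\le1/h_0$. Let $\Lambda\ge1$ be given by Theorem~\ref{thm:ticket} for the parameter $g$.

The updates of $G_i$ are independent of the partition of stage $i$. So the expected number of them that reach a copy of \textsc{Ticket} is $\E X_i/h$. Condition on the earlier random bits and on this partition. If the stage is typical, each such update takes expected time at most $\Lambda$, and affects the colors of at most $\Lambda/\Delta_i'$ nodes in expectation.

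An edge of $G_{i+1}$ changes only if it changed in $G_i$, or if the color of an endpoint changed. For each affected node, we inspect at most $2\Delta_i\le2h\Delta_i'$ old and new edges, and recompute its final color in $O(B)=O(\Delta_i)$ time. The factors of $h$ cancel. Hence, by Lemma~\ref{lem:typical} and up to negligible terms,
\[ \E X_{i+1}\le3\Lambda\,\E X_i, \]
and stage $i$ takes $O(\Lambda\,\E X_i)$ expected time. By Lemma~\ref{lem:greedy}, the last stage takes $O(\E X_{B+1})$ expected time. Including the setup of new nodes, the total is at most
\[ O(1)+\frac{O_\eps\big(B(3\Lambda)^B\big)}{h_0}\le O(1)+\frac{\exp\big(O_\eps((\ln\ln f)^2)\big)}{\Delta^\eps}=O(1), \]
since $\Delta\ge f\ge f_0(\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
It remains to handle aborts and long update sequences. To \emph{restart}, we build a new instance with fresh random bits and insert the current edges, repeating this if it aborts. By Lemmas~\ref{lem:typical} and~\ref{lem:time}, a restart takes $O(n^2)$ expected time. We restart whenever the algorithm aborts. We also make a \emph{voluntary} restart after each update, independently with probability $1/n^2$. The coloring is now proper after every update, and it uses at most $(1+O(\eps))\Delta/\ln f$ colors.

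Fix an update. Its voluntary restart costs $O(1)$ in expectation. Consider the first instance built at the last voluntary restart before this update, or the initial instance if there was none. Except with negligible probability, that instance was built at most $n^3$ updates ago, and it does not abort up to and including the present update. The time of that restart is independent of the random bits of the instance. So by Lemma~\ref{lem:time}, this case contributes $O(1)$ to the expected time. The remaining case has negligible probability and polynomial expected cost.
\end{proof}

\section{Concentration of Measure}

We use two standard bounds, both proved in~\cite{DP09}.

\begin{prop}[Chernoff]\label{prop:chernoff}
Let $X$ be a sum of independent indicator variables with $\E X\le\mu$, and let $0<\delta\le1$. Then $\Pr[X>(1+\delta)\mu]\le\exp(-\delta^2\mu/3)$.
\end{prop}

\begin{prop}[Hoeffding]\label{prop:hoeffding}
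Let $X$ be a sum of $h$ independent variables with values in $[0,b]$, and let $s>0$. Then $\Pr[X>\E X+s]\le\exp(-2s^2/(hb^2))$.
\end{prop}

\end{document}
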